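\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,fullpage,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\aG}{\vec{G}}
\newcommand{\dich}{\vec{\chi}}
\newcommand{\acy}{\vec{\alpha}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\KL}{KL}

\title{Acyclic number and dichromatic number\\ of almost all orientations of a given graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\aG$ be a uniformly random orientation of an arbitrary graph $G$ of order $n$. We bound its acyclic number $\acy(\aG)$ and its dichromatic number $\dich(\aG)$; all bounds hold with high probability.
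If $G$ has average degree $d$, then $\acy(\aG)\ge(2-o(1))\,n\log_2 d/d$. Thus the conjecture of Aharoni, Berger and Kfir holds, with its exact constant, for almost all orientations of every graph.
If $G$ has maximum average degree $d\gg\ln n$, then $\dich(\aG)\le(1+o(1))\,d/(2\log_2(d/\ln n))$. This is tight for complete graphs, and it comes from an extension of Bollob\'as' upper bound on the chromatic number of random graphs to random subgraphs of any graph.
Finally, if $G$ is $K_r$-free with independence number $\alpha$, then $\acy(\aG)=O_r(\alpha\sqrt{\ln(en/\alpha)})$. The exponent $1/2$ is the best one valid for all $r$, and no exponent below $1/3$ is valid for triangle-free graphs.
\end{abstract}

\section{Introduction}

A set of vertices of a digraph $D$ is \emph{acyclic} if it contains no directed cycle. The \emph{acyclic number} $\acy(D)$ is the largest size of such a set, and the \emph{dichromatic number} $\dich(D)$ is the smallest number of acyclic sets that cover $V(D)$. They are the directed counterparts of the independence number $\alpha$ and the chromatic number $\chi$. The \emph{maximum average degree} $\mad(G)$ of a graph $G$ is the largest average degree of a subgraph of $G$. It never exceeds the maximum degree.

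Erd\H{o}s and Moser~\cite{ErMo64} showed that every tournament of order $n$ has an acyclic set of size at least $\log_2 n$, and that almost all tournaments have none of size $(2+\eps)\log_2 n$. This factor of $2$ has never been closed. Two conjectures predict that random tournaments remain extremal when the order is replaced by a degree parameter.

\begin{conj}[Aharoni, Berger and Kfir~\cite{ABK08}]\label{conj:ABK}
Every orientation $D$ of a graph of order $n$ and average degree $d$ satisfies $\acy(D)\ge(2-o(1))\,n\log_2 d/d$ as $d\to\infty$.
\end{conj}

\begin{conj}[Erd\H{o}s and Neumann-Lara~\cite{Erd79}]\label{conj:ENL}
Every orientation $D$ of a graph of maximum degree $\Delta$ satisfies $\dich(D)=O(\Delta/\ln\Delta)$.
\end{conj}

Aboulker, Havet, Pirot and Schabanel~\cite{AHPS24} considered the triangle-free case. They showed that every oriented triangle-free graph $D$ of order $n$ satisfies
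\begin{equation}\label{eq:AHPS}
\acy(D)\ge\Big(\frac1{\sqrt2}-o(1)\Big)\sqrt{n\ln n}
\qquad\text{and}\qquad
\dich(D)\le\big(\sqrt2+o(1)\big)\sqrt{\frac{n}{\ln n}},
\end{equation}
and conjectured that both bounds have the right order of magnitude. Their example, of acyclic number $O(\sqrt n\ln n)$, is a random orientation of a random triangle-free graph. Random orientations also underlie the theorem of Mohar and Wu~\cite{MoWu16}, which compares the fractional chromatic number of a graph with the fractional dichromatic number of its orientations, up to a logarithmic factor.

Random orientations are thus the standard source of examples in all these problems. This raises the question of what they achieve on an arbitrary graph.

\subsection*{Our results}

Throughout, $\aG$ is a uniformly random orientation of $G$. For a fixed $p\in(0,1)$, the graph $G_p$ is obtained by keeping each edge of $G$ independently with probability $p$, and $\beta\coloneqq 1/(1-p)$. Given a total order on $V(G)$, the backward arcs of $\aG$ form a graph distributed as $G_{1/2}$, whose independent sets are acyclic in $\aG$. With this coupling,
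\begin{equation}\label{eq:back}
\acy(\aG)\ge\alpha(G_{1/2})\qquad\text{and}\qquad\dich(\aG)\le\chi(G_{1/2}).
\end{equation}

Our main result is the following.

\begin{thm}\label{thm:colour}
For every $p\in(0,1)$ and $\eps>0$, there exists $t_0$ such that the following holds. Let $G$ be a graph of order $n\ge2$, and let $d\ge\max\{\mad(G),\,t_0\ln n\}$. Then each of the inequalities
\[
\chi(G_p)\le\frac{(1+\eps)\,d}{2\log_\beta(d/\ln n)}
\qquad\text{and}\qquad
\dich(\aG)\le\frac{(1+\eps)\,d}{2\log_2(d/\ln n)}
\]
holds with probability at least $1-n^{-3}$.
\end{thm}

For $G=K_n$, the first inequality is the upper bound in Bollob\'as' theorem~\cite{Bol88} on the chromatic number of $G(n,p)$, and both inequalities are asymptotically tight. So complete graphs are asymptotically extremal among all graphs of maximum average degree $d$ and order $\exp(d^{o(1)})$. For almost all orientations of these graphs, this gives Conjecture~\ref{conj:ENL} with the optimal constant, and with $\mad(G)$ in place of $\Delta$. The order cannot be left out of the statement: if $G$ is a disjoint union of sufficiently many copies of $K_{d+1}$, then one of them survives in $G_p$. The expression $d/\ln(d/\ln n)$ also appears in a bound of Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ26} for degenerate triangle-free graphs.

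For the acyclic number, the order plays no role and the average degree is enough.

\begin{thm}\label{thm:acyclic}
For every $p\in(0,1)$ and $\eps>0$, there exists $d_0$ such that the following holds. Let $d\ge d_0$, and let $G$ be a graph of order $n$ and average degree at most $d$. Then each of the inequalities
\[
\alpha(G_p)\ge(2-\eps)\frac{n\log_\beta d}{d}
\qquad\text{and}\qquad
\acy(\aG)\ge(2-\eps)\frac{n\log_2 d}{d}
\]
holds with probability at least $1-\eps$.
\end{thm}

Hence Conjecture~\ref{conj:ABK} holds for almost all orientations of every graph. Disjoint unions of cliques show that the constant $2$ is optimal. In Subsection~\ref{subsec:cons}, we deduce that almost all orientations of any triangle-free graph satisfy~\eqref{eq:AHPS} with the constants $1/\sqrt{\ln 2}\approx1.20$ and $\sqrt{2\ln2}\approx1.18$ in place of $1/\sqrt2$ and $\sqrt2$.

\medskip

We then bound $\acy(\aG)$ from above. Let $L(G)\coloneqq\ln(en/\alpha(G))$. A union bound over sets of vertices, as in~\cite{MoWu16,AHPS24}, gives $\acy(\aG)=O(\alpha(G)L(G))$, which is tight for complete graphs. For triangle-free graphs, Shearer's bound~\cite{She83} improves this by a factor of $\ln L(G)$. We show that excluding any fixed clique halves the exponent of $L(G)$.

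\begin{thm}\label{thm:upper}
For every $r\ge3$, there exists $C_r$ such that every $K_r$-free graph $G$ of order $n$ satisfies $\acy(\aG)\le C_r\,\alpha(G)\sqrt{L(G)}$ with probability at least $1-1/n$.
\end{thm}

If $\acy(\aG)$ were $O(\alpha(G))$ for every triangle-free graph $G$, then the conjectures of~\cite{AHPS24} would follow at once from Kim's theorem~\cite{Kim95}. This is not the case, and the exponent in Theorem~\ref{thm:upper} cannot be lowered.

\begin{thm}\label{thm:examples}
Let $0<\eps<1/3$. Each of the following holds for some graphs $G$ with $L(G)$ arbitrarily large.
\begin{enumerate}[label=(\roman*)]
\item $G$ is $K_r$-free, where $r$ depends only on $\eps$, and $\acy(\aG)\ge\alpha(G)L(G)^{1/2-\eps}$ with probability at least $1-\eps$.
\item $G$ is triangle-free, and $\acy(\aG)\ge\alpha(G)L(G)^{1/3-\eps}$ with probability at least $1-\eps$.
\end{enumerate}
\end{thm}

In all these results the graph is arbitrary, subject to the stated hypotheses, but the orientation is random. We do not prove Conjectures~\ref{conj:ABK} and~\ref{conj:ENL} for every orientation, nor the conjectures of~\cite{AHPS24}.

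Theorems~\ref{thm:colour} and~\ref{thm:acyclic} are proved in Section~\ref{sec:main}. Both rely on Lemma~\ref{lem:partial}, which colours a random subgraph so that \emph{each} vertex is left uncoloured with small probability. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}.

\section{Preliminary results}

\subsection{Probabilistic tools}

\begin{lemma}[Chernoff bounds, see~\cite{DuRa98,DuPa09}]\label{lem:chernoff}
Let $X$ be a sum of independent, or negatively associated, random variables with values in $[0,b]$, and let $\mu\ge\esp{X}$. For all $\delta\in(0,1]$ and $x\ge6\mu$,
\[
\pr{X\ge(1+\delta)\mu}\le e^{-\delta^2\mu/(3b)},\qquad
\pr{X\ge x}\le2^{-x/b},\qquad
\pr{X\le\esp{X}/2}\le e^{-\esp{X}/(8b)}.
\]
\end{lemma}

We need negative association only in the following case~\cite{DuRa98}. If the elements of a set are placed independently into parts $V_1,\dots,V_m$, and $f_1,\dots,f_m$ are non-decreasing set functions, then $f_1(V_1),\dots,f_m(V_m)$ are negatively associated.

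\begin{lemma}[McDiarmid's inequality, see~\cite{DuPa09}]\label{lem:mcd}
Let $X$ be a function of at most $N$ independent variables, each of which affects $X$ by at most $1$. For $x>0$, both $\pr{X\ge\esp{X}+x}$ and $\pr{X\le\esp{X}-x}$ are at most $e^{-2x^2/N}$.
\end{lemma}

We write $\mathcal H$ for entropy and $\KL$ for relative entropy, both with natural logarithms. We use the chain rule, Pinsker's inequality, and the following consequences of Jensen's inequality. For distributions $P,Q$ on a finite set, with $P$ supported within the support of $Q$, and for any real function $f$,
\begin{equation}\label{eq:KL}
\mathbb E_P[f]-\ln\mathbb E_Q\big[e^f\big]\;\le\;\KL(P\,\|\,Q)\;\le\;\ln\mathbb E_Q\big[(P/Q)^2\big].
\end{equation}

The next lemma is Marton's coupling~\cite{Mar86}. We recall its proof because we need a single coupling for all initial segments.

\begin{lemma}\label{lem:marton}
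Let $X=(X_1,\dots,X_N)$ and $Y=(Y_1,\dots,Y_N)$ take finitely many values, where $Y_1,\dots,Y_N$ are independent. Assume that, for every $j$, the law of $(X_1,\dots,X_j)$ has relative entropy at most $\delta j$ with respect to that of $(Y_1,\dots,Y_j)$. Then $X$ and $Y$ can be coupled so that $\sum_{i\le j}\pr{X_i\ne Y_i}\le j\sqrt\delta$ for every $j$.
\end{lemma}

\begin{proof}
Generate the pairs $(X_i,Y_i)$ in order. At step $i$, use a maximal coupling of the law of $X_i$ given $X_1,\dots,X_{i-1}$ with the law of $Y_i$. Let $\kappa_i$ be the expected relative entropy between these two laws. Pinsker's and Jensen's inequalities give $\pr{X_i\ne Y_i}\le\sqrt{\kappa_i}$, and the chain rule gives $\sum_{i\le j}\kappa_i\le\delta j$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A useful partial colouring}

A \emph{$b$-allocation} of a graph assigns each edge to one of its ends, its \emph{owner}, so that no vertex owns more than $b$ edges. By a theorem of Hakimi~\cite{Hak65}, a graph of maximum average degree at most $d$ has a $\ceil{d/2}$-allocation.

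\begin{lemma}\label{lem:partial}
For every $p\in(0,1)$ and $\eta\in(0,1]$, there exist $c>0$ and $b_0$ such that the following holds. Let $F$ be a graph with a $b$-allocation, where $b\ge b_0$ is real, and let $q\coloneqq\ceil{(1+\eta)b/\log_\beta b}$. Then $F_p$ can be coupled with a random set $U\subseteq V(F)$ so that $F_p-U$ is always $q$-colourable, and
\[
\pr{v\in U}\le b^{-c}\qquad\text{for every }v\in V(F).
\]
\end{lemma}

For the acyclic and independence numbers of random graphs, the combination of a weak second moment bound with concentration goes back to Frieze's work on $\alpha(G(n,p))$~\cite{Fri90}. The comparison with a planted colouring is in the spirit of Achlioptas and Coja-Oghlan~\cite{AcCo08}. What makes these ideas work in an arbitrary host is that we plant only a uniformly sparse set of non-edges. The second moment is then bounded by a sum over forests.

\begin{proof}
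Let $k\coloneqq(1-\eta/4)\log_\beta b$, and let $\phi\colon V(F)\to\{1,\dots,q\}$ be uniformly random. A vertex is \emph{overloaded} if it owns more than $k$ monochromatic edges. The number of monochromatic edges owned by a given vertex is binomial, with mean at most $b/q\le\mu\coloneqq(1-\eta/2)\log_\beta b$. As $k\ge(1+\eta/4)\mu$, Lemma~\ref{lem:chernoff} yields
\begin{equation}\label{eq:over}
\pr{v\text{ is overloaded}}\le e^{-\eta^2\mu/48}=b^{-c_1}
\end{equation}
for some $c_1=c_1(p,\eta)>0$.

Let $M_\phi$ be the set of monochromatic edges whose owner is not overloaded. For $W\subseteq V(F)$, let $M_\phi[W]$ consist of those with both ends in $W$. If $|W|=j\ge1$, then
\begin{equation}\label{eq:sparse}
|M_\phi[W]|\le\min\Big\{kj,\binom j2\Big\}\le\Big(k+\frac12\Big)(j-1),
\end{equation}
where the last inequality uses $\binom j2$ when $j\le2k+1$, and $kj$ otherwise. Let $F^*$ be obtained from a copy of $F_p$, independent of $\phi$, by deleting the edges of $M_\phi$.

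\medskip\noindent\emph{The laws of $F^*$ and $F_p$ are close on every set of vertices.}
Fix $W\subseteq V(F)$. The density of the law of $F^*[W]$ with respect to that of $F_p[W]$ is
\[
R(J)=\mathbb E_\phi\Big[\beta^{|M_\phi[W]|}\,\mathbf 1_{\{E(J)\cap M_\phi=\emptyset\}}\Big].
\]
So, if $\psi$ is an independent copy of $\phi$, then
\[
\esp{R(F_p[W])^2}=\mathbb E_{\phi,\psi}\Big[\beta^{|M_\phi[W]\cap M_\psi[W]|}\Big].
\]
Let $\Lambda\coloneqq\beta^{k+1/2}$, and let $T_0$ be a maximal forest in $M_\phi[W]\cap M_\psi[W]$. Applying~\eqref{eq:sparse} to the vertex set of each component of $T_0$, we get
\[
\beta^{|M_\phi[W]\cap M_\psi[W]|}\le\Lambda^{|T_0|}\le\sum_{T}\Lambda^{|T|}\,\mathbf 1_{\{\text{every edge of $T$ is monochromatic under }\psi\}},
\]
where $T$ ranges over all forests contained in $M_\phi[W]$. For a fixed forest $T$, the last event has probability $q^{-|T|}$. Moreover $|M_\phi[W]|\le k|W|$. Therefore
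\[
\esp{R(F_p[W])^2}\le(1+\Lambda/q)^{k|W|}\le e^{\delta|W|},\qquad\text{where }\delta\coloneqq\frac{k\Lambda}{q}\le\sqrt\beta\,b^{-\eta/4}(\log_\beta b)^2\le b^{-\eta/5}.
\]
By~\eqref{eq:KL}, the law of $F^*[W]$ has relative entropy at most $\delta|W|$ with respect to that of $F_p[W]$.

\medskip\noindent\emph{A coupling for a given weight function.}
Let $w$ be a probability distribution on $V(F)$, and list the vertices as $v_1,\dots,v_N$ by non-increasing weight. Let $X_i$ and $Y_i$ be the neighbourhoods of $v_i$ within $\{v_1,\dots,v_{i-1}\}$, in $F^*$ and in $F_p$ respectively. Couple $F^*$ and $F_p$ by Lemma~\ref{lem:marton}, and then sample $\phi$ from its conditional law given $F^*$. Let $U$ consist of the overloaded vertices and of the vertices $v_i$ with $X_i\ne Y_i$.

Consider an edge of $F_p-U$. Its later end has the same earlier neighbours in $F^*$ as in $F_p$, so this edge lies in $F^*$, and hence not in $M_\phi$. Since its owner is not overloaded, it is not monochromatic. Thus $\phi$ is a proper colouring of $F_p-U$. By~\eqref{eq:over}, Lemma~\ref{lem:marton} and summation by parts,
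\[
\sum_v w(v)\,\pr{v\in U}\le b^{-c_1}+\sqrt\delta\le b^{-c}
\]
for a suitable $c=c(p,\eta)>0$ and all large $b$.

\medskip\noindent\emph{A coupling for all vertices.}
Consider all joint laws of a pair $(J,U)$ in which $J$ is distributed as $F_p$ and $J-U$ is $q$-colourable. They form a polytope, on which $\pr{v\in U}$ is a linear function for each $v$. We have found a suitable point of this polytope for every $w$. By the minimax theorem, one point is suitable for all $w$, and in particular for all point masses.
\end{proof}

\section{Bounds for arbitrary graphs}\label{sec:main}

By~\eqref{eq:back}, it is enough to prove the statements about $G_p$ in Theorems~\ref{thm:colour} and~\ref{thm:acyclic}. In both proofs, $\eta>0$ is small in terms of $\eps$, and $c$ is given by Lemma~\ref{lem:partial}.

\subsection{Lower bound on $\acy(\aG)$}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Repeatedly delete a vertex of maximum degree from $G$, and let $\Delta_j$ be the maximum degree when $j$ vertices remain. If $\Delta_j>(1+\eta)dj/n$ for every $j\ge\eta n/2$, then
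\[
|E(G)|=\sum_j\Delta_j>(1+\eta)\Big(1-\frac{\eta^2}4\Big)\frac{dn}2\ge\frac{dn}2,
\]
a contradiction. So $G$ has an induced subgraph $F$, of some order $j\ge\eta n/2$, whose maximum degree is at most $\Delta\coloneqq(1+\eta)dj/n$.

Apply Lemma~\ref{lem:partial} to $F$ with $b\coloneqq\ceil{\Delta/2}\ge\eta d/4$. For $d$ large, we have $q\le(1+2\eta)\Delta/(2\log_\beta d)$. By Markov's inequality, $|U|\le\eta j$ with probability at least $1-b^{-c}/\eta\ge1-\eps$. In this case, a largest colour class of $F_p-U$ has size at least
\[
\frac{(1-\eta)j}{q}\ge\frac{1-\eta}{(1+\eta)(1+2\eta)}\cdot\frac{2n\log_\beta d}{d}\ge(2-\eps)\frac{n\log_\beta d}{d}.\qedhere
\]
\end{proof}

\subsection{Upper bound on $\dich(\aG)$}

The set $U$ of Lemma~\ref{lem:partial} is small, but it might induce a dense subgraph. To prevent this, we split $G$ into many parts and apply the lemma to them independently. The uniform bound on $\pr{v\in U}$ then spreads the uncoloured vertices evenly.

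\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Set
\[
t\coloneqq\frac d{\ln n},\quad a\coloneqq\ceil{\frac d2},\quad s\coloneqq t^{1-\eta},\quad m\coloneqq\ceil{\frac as},\quad b\coloneqq(1+\eta)s,\quad x\coloneqq\frac a{(\ln t)^2}.
\]
We assume that $t$ is large in terms of $p$ and $\eta$. As $a\ge t\ln n/2$, we then have
\begin{equation}\label{eq:tails}
2^{-x/b}\le n^{-4}\qquad\text{and}\qquad e^{-x^2/(2a)}\le n^{-4}.
\end{equation}
Fix an $a$-allocation of $G$, and let $N^*(v)$ be the set of vertices $u$ such that $v$ owns the edge $uv$.

Place the vertices independently and uniformly into parts $V_1,\dots,V_m$. A vertex $u\in V_i$ is \emph{heavy} if $|N^*(u)\cap V_i|>b$. Let $X$ be the set of heavy vertices. For $v\in V(G)$ and $Z\subseteq V(G)$, define
\[
f_v(Z)\coloneqq\sum_{i=1}^m\min\{b,\,|N^*(v)\cap V_i\cap Z|\},\qquad
g_v\coloneqq\sum_{i=1}^m\max\{0,\,|N^*(v)\cap V_i|-b\}.
\]
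For any two sets $Z,Z'$ of vertices,
\begin{equation}\label{eq:split}
|N^*(v)\cap(Z\cup Z')|\le f_v(Z)+f_v(Z')+g_v.
\end{equation}

Each $|N^*(v)\cap V_i|$ is binomial with mean at most $s$. The variable $g_v$ is at most the number of $u\in N^*(v)$ whose part contains more than $b-1\ge(1+\eta/2)s$ other vertices of $N^*(v)$. So $\esp{g_v}\le ae^{-\eta^2s/12}\le x/2$ by Lemma~\ref{lem:chernoff}. Moreover, $g_v$ depends on the parts of at most $a$ vertices, and moving one vertex changes it by at most $1$. Lemma~\ref{lem:mcd} and~\eqref{eq:tails} give $\pr{g_v>x}\le n^{-4}$.

A given vertex is heavy with probability at most $e^{-\eta^2s/3}$, so $\esp{f_v(X)}\le ae^{-\eta^2s/3}\le x/6$. The $i$-th term of $f_v(X)$ lies in $[0,b]$ and is a non-decreasing function of $V_i$. These terms are therefore negatively associated, and Lemma~\ref{lem:chernoff} and~\eqref{eq:tails} give $\pr{f_v(X)>x}\le n^{-4}$.

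By a union bound, we can fix a partition for which $g_v\le x$ and $f_v(X)\le x$ for every $v$. This choice does not involve $G_p$.

\medskip

Each graph $F^i\coloneqq G[V_i\setminus X]$ has a $b$-allocation. These graphs are vertex-disjoint, so we can apply Lemma~\ref{lem:partial} to them independently, and sample the other edges of $G_p$ independently as well. We obtain independent random sets $U_i\subseteq V_i\setminus X$ such that each $F^i_p-U_i$ is $q$-colourable, where $q=\ceil{(1+\eta)b/\log_\beta b}$. Let $U\coloneqq\bigcup_iU_i$.

For every $v$, the variable $f_v(U)$ is a sum of independent terms in $[0,b]$, and its mean is at most $ab^{-c}\le x/6$. By Lemma~\ref{lem:chernoff} and~\eqref{eq:tails}, with probability at least $1-n^{-3}$ we have $f_v(U)\le x$ for all $v$. Then~\eqref{eq:split} shows that $G[X\cup U]$ has a $3x$-allocation. All its subgraphs have average degree at most $6x$, so it can be coloured with at most $6x+1$ colours.

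We use disjoint sets of colours for $X\cup U$ and for the $m$ graphs $F^i_p-U_i$. Since $m\le(1+\eta)a/s$ and $q\le(1+2\eta)b/\log_\beta s$, we conclude that
\[
\chi(G_p)\le mq+6x+1\le\frac{(1+\eta)^2(1+2\eta)}{1-\eta}\cdot\frac a{\log_\beta t}+\frac{6a}{(\ln t)^2}+1\le\frac{(1+\eps)\,d}{2\log_\beta t}.\qedhere
\]
\end{proof}

\subsection{Two consequences}\label{subsec:cons}

First, complete graphs are asymptotically extremal among all graphs with a given number of edges.

\begin{corollary}
If $G$ has $m$ edges, then $\dich(\aG)\le(1+o(1))\sqrt{2m}/\log_2m$ with probability $1-o(1)$ as $m\to\infty$.
\end{corollary}

\begin{proof}
After deleting isolated vertices, we have $\sqrt m\le n\le2m$. A graph of average degree $d$ has at least $d^2/2$ edges, so $\mad(G)\le\sqrt{2m}$. Apply Theorem~\ref{thm:colour} with $d=\sqrt{2m}$.
\end{proof}

Second, almost all orientations of a triangle-free graph satisfy stronger bounds than~\eqref{eq:AHPS}. For the dichromatic number, we begin by removing large neighbourhoods, as is done in~\cite{AHPS24}.

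\begin{corollary}
If $G$ is a triangle-free graph of order $n$, then, with probability $1-o(1)$ as $n\to\infty$,
\[
\acy(\aG)\ge(1-o(1))\sqrt{n\log_2n}\qquad\text{and}\qquad\dich(\aG)\le(1+o(1))\sqrt{\frac{2n}{\log_2n}}.
\]
\end{corollary}

\begin{proof}
Let $\lambda\coloneqq\log_2n$. Neighbourhoods are independent, so the first bound is clear if some degree exceeds $\sqrt{n\lambda}$. Otherwise it follows from Theorem~\ref{thm:acyclic} with $d=\sqrt{n\lambda}$.

For the second bound, let $y$ denote the current number of vertices. As long as some vertex has degree greater than $\sqrt{2y\lambda}$, give its neighbourhood a new colour and delete that neighbourhood. Each step decreases $\sqrt y$ by at least $\sqrt{\lambda/2}$. If $y$ vertices remain at the end, then we have used at most $(\sqrt n-\sqrt y)\sqrt{2/\lambda}$ colours. Add isolated vertices to the remaining graph until its order is $n$, and apply Theorem~\ref{thm:colour} with $d=\sqrt{2y\lambda}+\sqrt n$. This takes at most $(1+o(1))d/\lambda=\sqrt{2y/\lambda}+o(\sqrt{n/\lambda})$ further colours.
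\end{proof}

\section{Upper bound on $\acy(\aG)$ for clique-free graphs}\label{sec:upper}

For every $r\ge3$, a $K_r$-free graph of order $N$ and average degree $d\ge2$ has an independent set of size $\Omega_r(N\ln d/d)$. This is due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80} for $r=3$. For $r\ge4$ it was a conjecture of Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi, recently proved in~\cite[Theorem~1.1]{OAI26}. It implies that there is $c=c(r)>0$ such that every $K_r$-free graph $F$ satisfies
\begin{equation}\label{eq:AEKS}
\alpha(F)\ge c\,\frac{\ln\Delta}{\Delta}\Big(|V(F)|-\frac{|E(F)|}{\Delta}\Big)\qquad\text{for every real }\Delta\ge3.
\end{equation}
Indeed, deleting at most $|E(F)|/\Delta$ vertices leaves a graph of maximum degree at most $\Delta$. We apply the above bound to it, or Tur\'an's theorem if its average degree is below $3$.

In the rest of this section, $G$ is a $K_r$-free graph of order $n$, and we write $\alpha=\alpha(G)$ and $L=L(G)\ge1$. All constants may depend on $r$.

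\subsection{Entropy forces edges}

For a probability distribution $\nu$ on $V(G)$, let $g(\nu)$ be the probability that two independent samples from $\nu$ are adjacent.

\begin{lemma}\label{lem:entropy}
There is a constant $C\ge1$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every distribution $\nu$ on $V(G)$ satisfies $\mathcal H(\nu)\le\ln\alpha+C+C\sqrt{\alpha L\,g(\nu)}$.
\item If $K\ge e^C$, then every set of $K\alpha$ vertices spans at least $\frac c8\,\alpha K^2\ln K$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\ge0$, let $W_z\coloneqq\{v:\alpha\nu(v)\le e^{-z}\}$ and $\pi(z)\coloneqq\nu(W_z)$. Let $z_0\coloneqq12/c$. We claim that
\begin{equation}\label{eq:level}
g(\nu)\ge\frac{cz\,\pi(z)^2}{4\alpha}\qquad\text{whenever }z\ge z_0\text{ and }\pi(z)\ge e^{-z/2}.
\end{equation}
Select each $v\in W_z$ independently with probability $\alpha e^z\nu(v)$. In expectation, the induced subgraph has $\alpha e^z\pi(z)$ vertices and at most $\alpha^2e^{2z}g(\nu)/2$ edges. Let $\Delta\coloneqq\frac c4ze^z\pi(z)$. Then $\Delta\ge3e^{z/2}$, so $c\ln\Delta/\Delta\ge2/(e^z\pi(z))$. Taking expectations in~\eqref{eq:AEKS}, we obtain
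\[
\alpha e^z\pi(z)-\frac{\alpha^2e^{2z}g(\nu)}{2\Delta}\le\frac{\alpha e^z\pi(z)}2,
\]
which rearranges to~\eqref{eq:level}.

For (ii), apply~\eqref{eq:level} to the uniform distribution on the given set, with $z=\ln K$. For (i), note that $\pi(z)\le e^{L-z}$ for all $z$, so that $\int_L^\infty\pi(z)\,dz\le1$. Together with~\eqref{eq:level}, this gives
\[
\mathcal H(\nu)-\ln\alpha\le\int_0^\infty\pi(z)\,dz\le z_0+1+\int_0^L\Big(e^{-z/2}+\sqrt{\frac{4\alpha g(\nu)}{cz}}\Big)dz\le z_0+3+4\sqrt{\frac{\alpha L\,g(\nu)}c}.\qedhere
\]
\end{proof}

\subsection{Counting sparse sets}

The usual union bound charges an entropy of about $L$ to every vertex of a candidate set. We show that, in a set with few edges, the entropy of the $j$-th vertex decays like $\alpha L/j$, up to a term that the edges of the set pay for. Revealing coordinates of an exchangeable sequence in order to control pair correlations is the pinning argument of Raghavendra and Tan~\cite{RaTa12}.

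\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K\coloneqq2\lceil C'\sqrt L\rceil$ for a large constant $C'$, and let $k\coloneqq K\alpha$ and $\ell\coloneqq k/2$. We bound the probability that some $k$-set is acyclic. Let $\mathcal S_m$ be the family of $k$-sets that span exactly $m$ edges, and assume that it is not empty. By Lemma~\ref{lem:entropy}(ii),
\begin{equation}\label{eq:m}
m\ge m_0\coloneqq\frac c8\,\alpha K^2\ln K.
\end{equation}

Let $(x_1,\dots,x_k)$ be a uniformly random ordering of a uniformly random member of $\mathcal S_m$. For $0\le j<k$, set
\[
y_j\coloneqq\mathcal H(x_{j+1}\mid x_1,\dots,x_j)-\ln\ell.
\]
By exchangeability, $y_j-y_{j+1}$ is the mutual information of $x_{j+1}$ and $x_{j+2}$ given $x_1,\dots,x_j$. In particular, the sequence $(y_j)$ is non-increasing. We have $y_0\le L$. We also have $y_\ell\ge0$, because $x_{\ell+1}$ is uniform among $\ell$ vertices once the set and $x_1,\dots,x_\ell$ are known.

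Let $j<\ell$. Given $x_1,\dots,x_j$, the vertices $x_{j+1}$ and $x_{j+2}$ have the same law $\nu$. Let $g_j\coloneqq\esp{g(\nu)}$. The unconditional probability that these two vertices are adjacent is $\theta\coloneqq m/\binom k2\le m/\ell^2$. Apply the left inequality of~\eqref{eq:KL} to their conditional joint law and to $\nu\otimes\nu$, with $f=-1$ on adjacent pairs and $f=0$ elsewhere. After averaging, we get
\[
y_j-y_{j+1}\ge-\theta-\esp{\ln\big(1-(1-e^{-1})g(\nu)\big)}\ge\frac{g_j}2-\theta.
\]
As $\ell\ge e^C\alpha$, Lemma~\ref{lem:entropy}(i) and Jensen's inequality give $y_j\le C\sqrt{\alpha Lg_j}$. With $A\coloneqq2C^2\alpha L$, it follows that
\[
y_j^2\le A\,(y_j-y_{j+1}+\theta).
\]
Suppose that $1\le j<\ell$ and $y_j>\sqrt{2A\theta}$. For every $i<j$, we then have $y_i-y_{i+1}\ge y_i^2/(2A)$, and so $1/y_{i+1}\ge1/y_i+1/(2A)$. Hence $y_j\le2A/j$. Using the bound $y_j\le L$ for $j<\alpha$, we deduce that
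\[
Y\coloneqq\sum_{j<\ell}y_j\le\alpha L+\ell\sqrt{2A\theta}+\sum_{j=\alpha}^{\ell-1}\frac{2A}j\le\alpha L+\sqrt{2Am}+2A(1+\ln K).
\]
By the chain rule and the monotonicity of $(y_j)$,
\[
\ln|\mathcal S_m|=\sum_{j<k}y_j+k\ln\ell-\ln k!\le2Y+k\le\frac m8+O(\alpha L\ln K)+K\alpha\le\frac m4.
\]
Here we used $2\sqrt{2Am}\le m/8+16A$, and then~\eqref{eq:m} with $C'$ large enough.

An acyclic orientation of a graph is determined by its out-degrees. So a given member of $\mathcal S_m$ is acyclic in $\aG$ with probability at most $(1+2m/k)^k\,2^{-m}$. This is at most $e^{-m/2}$, since $m/k$ is large by~\eqref{eq:m}. Therefore
\[
\pr{\acy(\aG)\ge k}\le\sum_{m\ge m_0}e^{-m/4}\le e^{-\alpha L}\le\frac1n.\qedhere
\]
\end{proof}

\section{Clique-free graphs whose random orientations have large acyclic sets}\label{sec:examples}

\subsection{The construction}

Let $d$ be a large integer, let $N$ be large in terms of $d$, and write $w\coloneqq N\ln d/d$. The following lemma is standard.

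\begin{lemma}\label{lem:base}
There is a triangle-free graph $B$, with between $N/2$ and $N$ vertices and at most $dN$ edges, in which every set of $u\ge40w$ vertices spans at least $u^2d/(5N)$ edges.
\end{lemma}

\begin{proof}
Consider $G(N,d/N)$. For $u\ge40w$, there are at most $(eN/u)^u\le d^u$ sets of size $u$. By Lemma~\ref{lem:chernoff}, each spans too few edges with probability at most $e^{-u^2d/(20N)}\le d^{-2u}$. With probability tending to $1$ as $N\to\infty$, no set spans too few edges, there are at most $dN$ edges, and there are at most $N/2$ triangles. Delete one vertex from each triangle.
\end{proof}

Let $H$ be a graph of order $M$. An \emph{$H$-inflation} of $B$ consists of disjoint copies $H_v$ of $H$, one for each $v\in V(B)$, together with an arbitrary set of edges between $H_v$ and $H_{v'}$ for each $vv'\in E(B)$.

\begin{lemma}\label{lem:inflation}
Let $d\ge\max\{M,4^{|E(H)|}\}$, and let $G$ be an $H$-inflation of $B$. Then $L(G)=O(\ln d)$, and $\acy(\aG)=\Omega(Mw)$ with probability tending to $1$ as $N\to\infty$. The implied constants are absolute.
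\end{lemma}

\begin{proof}
The copies $H_v$ are acyclic in $\aG$ independently, each with probability at least $2^{-|E(H)|}\ge d^{-1/2}$. So we can choose a random set $Z\subseteq V(B)$, containing each vertex independently with probability $d^{-1/2}$, such that $H_v$ is acyclic for every $v\in Z$. Then $\acy(\aG)\ge M\alpha(B[Z])$. Applying~\eqref{eq:AEKS} with $r=3$ and $\Delta=4\sqrt d$, we get
\[
\esp{\alpha(B[Z])}\ge\frac{c\ln d}{8\sqrt d}\Big(\frac N{2\sqrt d}-\frac N{4\sqrt d}\Big)=\frac{cw}{32}.
\]
By Lemma~\ref{lem:mcd}, $\alpha(B[Z])\ge cw/64$ with probability tending to $1$. Finally, $\alpha(G)\ge\alpha(B)\ge cw/32$ and $|V(G)|\le dN$, which gives the bound on $L(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Fix an integer $s>1+4/\eps$. For $M$ large, a first moment calculation in $G(M,M^{-\eps/2})$ gives a $K_s$-free graph $H$ of order $M$ with $\alpha(H)\le M^\eps$. Let $d\coloneqq2^{M^2}$, and let $G$ be the $H$-inflation of $B$ in which all permitted edges are present. Since $B$ is triangle-free, $G$ is $K_{2s-1}$-free. Moreover $\alpha(G)=\alpha(B)\alpha(H)\le40wM^\eps$.

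By Lemma~\ref{lem:inflation}, we have $L(G)=O(M^2)$, and $\acy(\aG)/\alpha(G)=\Omega(M^{1-\eps})$ with probability at least $1-\eps$. For $M$ large, this ratio exceeds $L(G)^{1/2-\eps}$. The ratio is at most $|V(G)|/\alpha(G)$, so $L(G)$ tends to infinity with $M$.
\end{proof}

\subsection{Avoiding triangles}

Joining two copies of $H$ completely creates triangles. We join them along colour classes instead.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
By Kim's theorem~\cite{Kim95}, for $M$ large there is a triangle-free graph $H$ of order $M$ with $h\coloneqq\alpha(H)=O(\sqrt{M\ln M})$. Its maximum degree is at most $h$, so $d\coloneqq2^{Mh}$ satisfies the hypothesis of Lemma~\ref{lem:inflation}.

Independently for each edge $vv'$ of $B$, choose two independent uniformly random proper $3h$-colourings, one of $H_v$ and one of $H_{v'}$. Join a vertex of $H_v$ to a vertex of $H_{v'}$ whenever they receive the same colour. Let $G$ be the resulting $H$-inflation. Both $B$ and $H$ are triangle-free, and the neighbours of a vertex in any other copy form an independent set. So $G$ is triangle-free.

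Let $1\le j\le h$, let $vv'\in E(B)$, and let $A\subseteq V(H_v)$ and $A'\subseteq V(H_{v'})$ have size $j$. Consider the colouring of $H_v$ chosen for the edge $vv'$. Given the colours of all other vertices, the colour of a vertex of $A$ is uniform among at least $2h$ colours, of which fewer than $h$ appear on the rest of $A$. So the expected number of colours on $A$ is at least $j/2$. The colour of a fixed vertex of $A'$ is uniform and independent of this colouring. Hence there is an edge between $A$ and $A'$ with probability at least $j/(6h)$.

Let $u\coloneqq\ceil{90hw/j}\ge40w$. There are at most $\binom Nu2^{Mu}\le d^{2u}$ ways to choose $u$ copies of $H$ and $j$ vertices in each of them. By Lemma~\ref{lem:base}, the chosen vertices are independent in $G$ with probability at most
\[
\exp\Big(-\frac j{6h}\cdot\frac{u^2d}{5N}\Big)\le d^{-3u}.
\]
By a union bound, which also runs over $j$, we can fix $G$ so that, for every $j\le h$, each independent set has at least $j$ vertices in at most $90hw/j$ copies. An independent set has at most $h$ vertices in any copy, so
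\[
\alpha(G)\le\sum_{j=1}^h\frac{90hw}j=O(wh\ln h).
\]
By Lemma~\ref{lem:inflation}, we have $L(G)=O(Mh)\le M^{3/2+o(1)}$, and $\acy(\aG)/\alpha(G)\ge M^{1/2-o(1)}$ with probability at least $1-\eps$. For $M$ large, this ratio exceeds $L(G)^{1/3-\eps}$. As in (i), $L(G)$ tends to infinity with $M$.
\end{proof}

\end{document}
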